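\documentclass[a4paper,12pt]{amsart}
\usepackage{times,a4wide,amssymb,amsmath,amsthm,dsfont}

\newcommand{\C}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\OO}{\mathcal O}
\newcommand{\CC}{\mathcal C}
\newcommand{\EE}{\mathcal E}
\newcommand{\HH}{\mathcal H}
\newcommand{\II}{\mathcal I}
\newcommand{\Ss}{\mathcal S}
\newcommand{\UU}{\mathcal U}
\newcommand{\GG}{\mathsf G}
\newcommand{\one}{\mathds{1}}
\newcommand{\ih}{\mathit{ih}}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\DM}{DM}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Rad}{Rad}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Grif}{Grif}
\DeclareMathOperator{\rank}{rank}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
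\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thmintro}{Theorem}
\newtheorem*{corintro}{Corollary}
\newtheorem*{convention}{Conventions}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}

\begin{document}

\title{Integral motives and Pfaffian duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compare the motives of dual linear sections of Pfaffian varieties, for every size, rank and codimension, and over every field. One motive is a twist of the other plus an explicit sum of Tate motives. This holds with integral coefficients when the dimensions differ by at least $4$. In the other cases it holds rationally, and it holds integrally after adding the motive of a projective space to both sides; examples show that some such addition is necessary. As consequences, the Pfaffian--Grassmannian Calabi--Yau threefolds and fivefolds have isomorphic integral Chow motives, and the integral Hodge conjecture fails for some Fano linear sections of Grassmannians.
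\end{abstract}

\maketitle

\section{Introduction}

Let $V$ be a vector space of dimension $n$ over a field $F$, and write $\lfloor n/2\rfloor=p+q$ with $p,q\ge1$. The Pfaffian varieties
\[ \Pf_p:=\bigl\{x\in\PP(\wedge^2V)\ \big|\ \rank x\le 2p\bigr\},\qquad
\Pf^\vee_q:=\bigl\{\omega\in\PP(\wedge^2V^\vee)\ \big|\ \rank\omega\le 2q\bigr\} \]
are projectively dual. A subspace $U\subset\wedge^2V$ of codimension $k$ determines a section of each:
\[ X:=\Pf_p\cap\,\PP(U),\qquad Y:=\Pf_q^\vee\cap\,\PP(U^\perp). \]
The expected dimensions of $X$ and $Y$ are $2pq-1+m$ and $2pq-1-m$, where
\[ m:=\begin{cases} np-k&\hbox{if $n$ is odd},\\ (n-1)p-k&\hbox{if $n$ is even}.\end{cases} \]
Exchanging the two sides changes the sign of $m$.

For $p=1$ one has $\Pf_1=\Gr(2,V)$, and this is the Pfaffian--Grassmannian equivalence. Its best known instance, $n=k=7$, gives Calabi--Yau threefolds that are derived equivalent \cite{BC}, \cite{Kuz} and L-equivalent \cite{Bor}, \cite{Mar}. Chow motives were compared by Laterveer \cite[Theorem 3.17]{Lat}, for $p=1$, over $\C$ and with rational coefficients. He shows that the transcendental motives of $X$ and $Y$ agree up to a twist, under four hypotheses: $X$ and $Y$ are smooth and dimensionally transverse; $k\le6$ or $(n,k)=(7,7)$; a Noether--Lefschetz condition holds; and $H^*_{tr}(X,\QQ)\neq0$. He also raises the problem of treating $p>1$, where relations are known for non-commutative resolutions \cite{RS} and for stringy Hodge numbers \cite{BL}, \cite{Han}.

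We remove all four hypotheses, treat every $p$, and work with integral coefficients. Since $X$ and $Y$ are usually singular, we construct integral {\em intersection motives\/} $\ih(X)$ and $\ih(Y)$. They are defined for every $U$, in the triangulated category of motives. For general $U$ they are Chow motives, whose realization is intersection cohomology. For a smooth dimensionally transverse section, $\ih$ is the usual Chow motive $h$. Let $\LL$ be the Lefschetz motive, and set
\[ \GG:=\bigoplus_{\lambda\subset p\times q}\LL^{2|\lambda|}, \]
where $\lambda$ runs over the partitions that fit in a $p\times q$ rectangle.

\begin{thmintro}[=Theorem \ref{main}]
Let $F$, $n$, $p$ and $U$ be arbitrary, with the two sides ordered so that $m\ge0$. The relation
\begin{equation}\label{star}
\ih(X)\ \cong\ \LL^m\otimes\ih(Y)\ \oplus\ \bigoplus_{i=0}^{m-1}\LL^i\otimes\GG
\end{equation}
holds with rational coefficients. It holds with integral coefficients if $m\ge2$. For every $m$, it holds with integral coefficients after adding $h(\PP^{2pq-1+m})$ to both sides.
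\end{thmintro}

The bound $m\ge2$ is sharp (Proposition \ref{sharp}). For $m=0$, the integral relation fails for certain curves of genus one over a non-closed field. For $m=1$ it fails even for integral Hodge structures, namely for the very general codimension $12$ section of $\Gr(2,13)$.

The proof takes place on the ambient projective spaces, before $U$ is chosen. With rational coefficients, Brylinski's Radon transform \cite{Bry} exchanges the intersection complexes of the two Pfaffians modulo constant sheaves. We refine this to a direct sum decomposition over $\ZZ$, using parity arguments in the style of \cite{JMW}. The decomposition lifts to relative motives because the relevant fibre products have Tate motives, an idea familiar from motivic Springer theory \cite{ES}. We then pass to linear sections through the Cayley hypersurface, as is done in the Grothendieck ring in \cite{Bor}, \cite{Mar}, \cite{Lat}.

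For smooth sections, the theorem identifies the groups of homologically trivial cycles and the Griffiths groups of $X$ and $Y$, including their torsion (Corollary \ref{smooth}). For the smooth Calabi--Yau pairs, the additional summand can be cancelled:

\begin{corintro}[=Corollary \ref{CY}]
Let $F$ be algebraically closed, $p=1$ and $n=k\in\{7,9\}$. If $X$ and $Y$ are smooth and dimensionally transverse, their integral Chow motives are isomorphic.
\end{corintro}

The fivefolds with $n=9$ are derived equivalent \cite{RS}, so this proves Orlov's conjecture \cite{Or} for them. Integral coefficients also give the following:

\begin{corintro}[=Corollary \ref{IHC}]
The integral Hodge conjecture fails for the very general codimension $5$ linear section of $\Gr(2,1500)$, which is a Fano variety of Picard number $1$.
\end{corintro}

\begin{convention}
Chow groups and motives have integral coefficients unless stated otherwise. Motives are contravariant, and $\PP(\EE)$ parametrizes lines in $\EE$. We write $\LL^jM$ for $\LL^{j}\otimes M$; this is $M(-j)$ in the notation of \cite{Lat}. A {\em pure Tate\/} motive is a finite direct sum of powers of $\LL$, and we write it as a Laurent polynomial in $\LL$. We set $[r]:=1+\LL+\cdots+\LL^{r-1}$ and $[0]:=0$. Poincar\'e polynomials of evenly graded groups are written in the same way, with $\LL$ in degree $2$. Thus $\GG$ is the Gaussian binomial $\binom{p+q}{p}_{\LL^2}$.
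\end{convention}

\section{Preliminaries}

\subsection{Motives over a base}

For $S$ separated and of finite type over $\ZZ$ or over a field, let $\DM(S)$ be Spitzweck's category of integral motives \cite{Spi}. Its unit is $\one$, and $\LL=\one(-1)[-2]$. We use the following properties; see \cite{Spi}, \cite{Ay} and the summary in \cite[Section 2.1]{CHS}.

\smallskip\noindent
(M1) The categories $\DM(S)$ are triangulated and idempotent complete. They have the six operations, and satisfy localization, proper base change, the projection formula, homotopy invariance, the projective bundle formula, and purity for smooth morphisms and smooth pairs.

\smallskip\noindent
(M2) For $S$ smooth over $\ZZ$ or over a field, $\Hom(\one,\one(r)[i])$ is the motivic cohomology of $S$. In particular it vanishes for $r<0$, and $\End(\one)=\ZZ$ for $S$ connected. Over $\Spec\ZZ$, one has $\Hom(\LL^a,\LL^b)=0$ for $a\ne b$ and $\Hom(\LL^a,\LL^b[1])=0$ for all $a,b$. Over a field $F$, Chow motives form a full subcategory, with $h(Z)=a_*\one$ for $a\colon Z\to\Spec F$ smooth and projective.

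\smallskip\noindent
(M3) For $S$ of finite type over $\ZZ$ or $\C$, there is a Betti realization $\rho\colon\DM(S)\to D(S(\C),\ZZ)$, with $\rho(\LL)=\ZZ[-2]$. On constructible objects it commutes with $\otimes$, $f^*$ and $f_!$, compatibly with the adjunctions for proper and for smooth morphisms.

\smallskip
``With rational coefficients'' means that the groups of morphisms are tensored with $\QQ$.

\subsection{Cayley's trick over a base}

The next lemma is a relative form of Jiang's formula \cite[Corollary 3.2]{Ji}.

\begin{lemma}\label{cayley}
Let $S$ be smooth over $\ZZ$, and let $s$ be a map from a vector bundle $\EE$ of rank $r\ge1$ on $S$ to a line bundle. Assume that the zero scheme $i\colon Z\hookrightarrow S$ of $s$ is smooth over $\ZZ$ and has codimension $r$. Let $H\subset\PP(\EE)$ parametrize the lines killed by $s$, with projection $\pi\colon H\to S$. Then
\[ \pi_*\one\cong[r-1]\oplus i_*\LL^{r-1}\quad\hbox{in }\DM(S). \]
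\end{lemma}

\begin{proof}
The powers of the hyperplane class define a map $[r-1]\to\pi_*\one$. The morphism $\pi$ is a $\PP^{r-2}$-bundle over $S\setminus Z$ and a $\PP^{r-1}$-bundle over $Z$. By base change, the projective bundle formula and localization, the cone of this map is $i_*\LL^{r-1}$. Purity gives $i^!\one=\LL^r$, so the components of the connecting map lie in the groups
\[ \Hom_S(i_*\LL^{r-1},\LL^a[1])=\Hom_Z(\one,\LL^{a+1}[1]),\qquad 0\le a\le r-2. \]
These vanish by (M2), and so the triangle splits.
\end{proof}

\subsection{Cancellation}

The field case and case (ii) of the following lemma are standard stable range arguments, cf.\ \cite{War}.

\begin{lemma}\label{cancel}
Let $A,A',L$ be objects of an additive category with $A\oplus L\cong A'\oplus L$. Consider the composition pairing
\[ \Hom(A,L)\times\Hom(L,A)\to\End(L). \]
If $\End(L)$ is a field, then $A\cong A'$. The same is true if $\End(L)=\ZZ$ and one of the following holds:

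\noindent{\rm(i)} the pairing is zero;

\noindent{\rm(ii)} $L$ is a direct summand of $A$ or of $A'$;

\noindent{\rm(iii)} modulo its two kernels, the pairing is between free abelian groups of finite rank $r\ge2$, and its values generate an ideal containing $3$.
\end{lemma}

\begin{proof}
The object $A'$ is the kernel of a map $(b,d)\colon A\oplus L\to L$ which has a section $(b',d')$, so $bb'+dd'=1$. If $d$ is a unit, this kernel is isomorphic to $A$. Automorphisms of $A\oplus L$ allow the two moves
\[ d\mapsto d+bw\quad(w\colon L\to A),\qquad b\mapsto b+dw'\quad(w'\colon A\to L). \]
If $d=0$, the first move with $w=b'$ gives $d=1$. This settles the case of a field, and lets us assume $d\ne0$ in the other cases. In case (i), $dd'=1$.

For the remaining cases, recall that if $\gcd(\alpha,\beta,\gamma)=1$ and $\gamma\ne0$, then $\alpha+t\beta$ is prime to $\gamma$ for some $t\in\ZZ$.

In case (ii) we may assume by symmetry that $A=A_0\oplus L$. Write $(b,d)=(b_0,d_1,d)$. The section provides $w\colon L\to A_0$ with $\gcd(d_1,b_0w,d)=1$. Adding a multiple of $b_0w$ to $d_1$, we make $d_1$ prime to $d$. An element of $GL_2(\ZZ)$ then takes $(d_1,d)$ to $(0,1)$.

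In case (iii), we work modulo the kernels and use the Smith normal form. The dual of $\Hom(L,A)$ has a basis $\epsilon_1,\dots,\epsilon_r$ such that $\Hom(A,L)$ is spanned by the $e_i\epsilon_i$, where $e_1\in\{1,3\}$ and the $e_i$ are non-zero multiples of $e_1$. Write $b=e_1\sum\beta_i\epsilon_i$. Then $d$ is prime to $e_1\gcd(\beta_1,\dots,\beta_r)$. By the second move we arrange that $\beta_2\ne0$. We then change $\beta_1$ by a multiple of $d$ so that $\gcd(\beta_1,\dots,\beta_r)=1$. Now $bw=e_1$ for some $w$. Since $d\equiv\pm1$ modulo $e_1$, the first move makes $d$ a unit.
\end{proof}

\subsection{The Fourier--Sato transform}

Let $E$ be a complex vector space of dimension $N$, and let $K$ be a $\C^*$-conic constructible complex on $E$ with coefficients in a field. Its Fourier--Sato transform is the complex
\[ \widehat K:=R\,{\rm pr}_{2!}\bigl(({\rm pr}_1^*K)|_{\{{\rm Re}\langle x,\omega\rangle\le0\}}\bigr) \]
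on $E^\vee$. We need three facts from \cite[Sections 3.7, 5.5 and 10.3]{KS}.

\smallskip\noindent
(F1) The functor $K\mapsto\widehat K[N]$ is an equivalence, and is exact for the perverse t-structure. It preserves equivariance under a group acting linearly.

\smallskip\noindent
(F2) The support of $\widehat K$ is the image in $E^\vee$ of the singular support $SS(K)\subset E\times E^\vee$.

\smallskip\noindent
(F3) For a subspace $E'\subset E$, the transform of $K|_{E'}$ is a shift of the direct image with proper support of $\widehat K$ under $E^\vee\to(E')^\vee$.

\section{Pfaffian duality}

\subsection{Set-up}

\begin{notation}\label{not}
Let $V=\ZZ^n$ and $E=\wedge^2V$. We regard $\PP:=\PP(E)$, $\PP^\vee:=\PP(E^\vee)$ and the Pfaffians as schemes over $\ZZ$, and we keep the same letters after base change. Put
\[ \nu:=\lfloor n/2\rfloor=p+q,\qquad N:=\tbinom n2,\qquad\kappa:=p(2n-2\nu-1), \]
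so that $m=\kappa-k$. The locus $O_j\subset E$ of tensors of rank $2j$ has dimension $d_j=j(2n-2j-1)$. One checks that
\begin{equation}\label{dims} d_p=\kappa+2pq,\qquad d_q=N-\kappa+2pq. \end{equation}
Let $\HH\subset\PP\times\PP^\vee$ be the incidence divisor, with projections $\pi_1,\pi_2$. The {\em Radon transform\/} of a motive or of a complex of sheaves on $\PP$ is $\Rad:=\pi_{2*}\pi_1^*$.

Sheaves are taken on complex points. We write $J_j$ for the intersection complex of $\overline O_j\subset E$, and $I_j$ for that of $\Pf_j\subset\PP$. Both are given by Deligne's truncation formula for the middle perversity, and are normalized to be the constant sheaf in degree $0$ on the open stratum. Their analogues on $E^\vee$ and $\PP^\vee$ are $J_j^\vee$ and $I_j^\vee$. A bounded constructible complex is {\em even\/} if the cohomology of each stalk and each costalk is free and lies in even degrees.
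\end{notation}

The singularities of $\overline O_p$ are recursive. Let $V=V_0\oplus V_1$, and let $x\in\wedge^2V_0$ be non-degenerate of rank $2j$. The map $GL(V)\times\wedge^2V_1\to E$, $(g,y)\mapsto g(x+y)$, is smooth, and $\rank(x+y)=2j+\rank y$. Hence $x+\wedge^2V_1$ is a transverse slice to $O_j$, and $J_p$ restricts on it to the complex $J_{p-j}$ of $V_1$.

\subsection{Local intersection cohomology}

In this subsection we allow $p=0$ and $q=0$. In characteristic zero the two results below are known; see \cite{Rai} for the first and \cite{Boe} for the second. Parity sheaves on cominuscule Schubert varieties, which have the same singularities, are studied in good characteristic in \cite{Bai}. We need all characteristics, so we give direct proofs.

\begin{lemma}\label{fourier}
With coefficients in any field, $\widehat{J_p}\cong J_q^\vee[-2\kappa]$.
\end{lemma}

\begin{proof}
The $O_j$ are the orbits of $GL(V)$, and their stabilizers are connected. So the simple equivariant perverse sheaves on $E$ are the $J_j[d_j]$. By (F1), there is a permutation $\sigma$ of $\{0,\dots,\nu\}$ with
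\[ \widehat{J_j}[d_j+N]\cong J^\vee_{\sigma(j)}[d_{\sigma(j)}]. \]
The conormal space to $O_j$ at $x$ consists of the skew forms on $V/V_0$, and contains forms of rank $2(\nu-j)$. By (F2), $\sigma(j)\ge\nu-j$ for all $j$. Since $\sigma$ is a permutation, equality holds. Finally, $d_p+N-d_q=2\kappa$ by \eqref{dims}.
\end{proof}

\begin{proposition}\label{stalks}
With coefficients in $\ZZ$ or in any field, $J_p$ is even and $J_p[d_p]$ is self-dual. The stalk and the costalk of $J_p$ at $0$ have Poincar\'e polynomials $\GG$ and $\LL^\kappa\GG$.
\end{proposition}

\begin{proof}
We use induction on $n$. The cases $p=0$ and $q=0$ are trivial. Thanks to the slices, only the origin has to be considered. In Steps 1 to 3 the coefficients are a field $\Lambda$.

\smallskip\noindent{\em Step 1: the cone over a Grassmannian.}
For $r\ge3$, let $C_r$ be the punctured affine cone over $\Gr(2,r)$. It has dimension $2r-3$. The ring $H^*(\Gr(2,r),\Lambda)$ is the quotient of $\Lambda[c_1,c_2]$ by the components of degrees $r-1$ and $r$ of $(1+c_1+c_2)^{-1}$. By the Gysin sequence,
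\[ H^{\rm even}(C_r,\Lambda)=H^*(\Gr(2,r),\Lambda)/(c_1)=\Lambda[c_2]/(c_2^{\lfloor r/2\rfloor}). \]
This ring lies in degrees $\le2r-4$. By Poincar\'e duality on the link, the odd cohomology lies in degrees $\ge2r-3$. So the displayed ring is the stalk of the intersection complex at the vertex.

\smallskip\noindent{\em Step 2: restriction to a hyperplane of $V$.}
Let $V'\subset V$ be a hyperplane, and mark the objects attached to $V'$ with a prime. The complex $K:=J_p|_{E'}$ is $GL(V')$-equivariant, and it has the same stalk at $0$ as $J_p$. Suppose that $J_j'[d'_j]$ is a constituent of a perverse cohomology sheaf of $K$. The support of $K$ shows that $j\le p$. By (F3) and Lemma \ref{fourier}, $\widehat K$ is supported on forms of rank $\le2q$. By (F1) and Lemma \ref{fourier} for $V'$, this gives $\nu'-j\le q$.

If $n$ is odd, then $\nu'=\nu$, and so $j=p$. Since $K$ restricts to $\Lambda$ on $O_p'$, it follows that $K\cong J'_p$. By induction, the stalk of $J_p$ at $0$ is as claimed.

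\smallskip\noindent{\em Step 3: $n$ even.}
Now $\nu'=\nu-1$, and so $j\in\{p-1,p\}$. The multiplicities of these two constituents in each perverse degree can be read off on $\Omega:=O'_p\cup O'_{p-1}$. The closed stratum of $\Omega$ has codimension $4q-1$. Let $u\colon O'_p\hookrightarrow\Omega$ be the inclusion of the open one, and consider the adjunction map $K|_\Omega\to Ru_*\Lambda$.

At a point of $O'_{p-1}$, the slices in $E'$ and $E$ meet $O_p'$ and $O_p$ in $C_{2q+1}\subset C_{2q+2}$. By Step 1, the adjunction map is given on stalks by the restriction
\[ \Lambda[c_2]/(c_2^{q+1})\ \twoheadrightarrow\ \Lambda[c_2]/(c_2^{q})=H^{\le4q-2}(C_{2q+1},\Lambda). \]
Hence $\tau_{\le4q-2}K|_\Omega\cong\tau_{\le4q-2}Ru_*\Lambda=J'_p|_\Omega$. The only remaining cohomology sheaf of $K|_\Omega$ is the constant sheaf on $O'_{p-1}$, in degree $4q$. Therefore $K$ has exactly two non-zero perverse cohomology sheaves. They are $J'_p[d'_p]$ in degree $d'_p$, and $J'_{p-1}[d'_{p-1}]$ in degree $d'_{p-1}+4q=d_p'+1$. Perverse truncation gives a triangle
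\[ J'_p\to K\to J'_{p-1}[-4q]\xrightarrow{+1} \]
on all of $E'$. By induction, the stalk of $K$ at $0$ lies in even degrees, with Poincar\'e polynomial
\[ \tbinom{\nu-1}{p}_{\LL^2}+\LL^{2q}\tbinom{\nu-1}{p-1}_{\LL^2}=\tbinom{\nu}{p}_{\LL^2}=\GG. \]

Over a field, $J_p[d_p]$ is self-dual. So for either parity of $n$, the costalk has polynomial $\LL^{d_p-2pq}\GG=\LL^\kappa\GG$.

\smallskip\noindent{\em Step 4: integral coefficients.}
We add to the induction the claim that $J_p\otimes^L\Lambda$ is the intersection complex over $\Lambda$, for every field $\Lambda$. By the slices, this holds away from $0$. Let $C:=R\Gamma(E\setminus0,J_p)$. Then $C\otimes^L\Lambda$ computes the intersection cohomology of the link over $\Lambda$. Its part in degrees $<d_p$ is the stalk found above, and its other part is the costalk shifted by one. So its Betti numbers do not depend on $\Lambda$, and $H^*(C)$ is torsion-free. Truncation of $C$ therefore commutes with $\otimes^L\Lambda$, which proves the claim.

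The integral stalk $\tau_{<d_p}C$ and costalk $(\tau_{\ge d_p}C)[-1]$ are thus free, with the stated polynomials. Since all stalks and costalks are free, the Verdier dual of $J_p[d_p]$ satisfies the support and cosupport conditions that characterize $J_p[d_p]$.
\end{proof}

From now on, sheaves have integral coefficients. The next lemma follows the arguments of \cite[Section 2]{JMW}.

\begin{lemma}\label{parity}
Every even object of the $GL(V)$-equivariant derived category of $\PP$ is a direct sum of complexes $I_j[2a]$. The same holds on $\PP^\vee$.
\end{lemma}

\begin{proof}
The stabilizer of a point of rank $2j$ is an extension of $GSp_{2j}\times GL_{n-2j}$ by a unipotent group. It is connected, and its classifying space has no odd integral cohomology. It follows that the $*$- and $!$-restrictions of an even complex to an orbit are sums of even shifts of $\ZZ$, and that there are no morphisms of odd degree between such sums.

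Let $K$ and $K'$ be even, and let $i$ be the inclusion of a closed union of orbits. Induction on the number of orbits gives $\Hom(i^*K,i^!K'[1])=0$. Hence every morphism $K\to K'$ defined on an invariant open set extends to $\PP$.

Now let $K$ be even with support $\Pf_j$. Outside $\Pf_{j-1}$ it is isomorphic to a sum $K'$ of complexes $I_j[2a]$, and $K'$ is even by Proposition \ref{stalks}. Extend this isomorphism and its inverse to $\PP$. We have $\End(I_j)=\ZZ$ and $\Hom(I_j,I_j[a])=0$ for $a<0$. So the composite $K'\to K\to K'$ is a unipotent triangular matrix, and it is invertible. Thus $K\cong K'\oplus K''$, where $K''$ is even and has smaller support. We conclude by induction on $j$.
\end{proof}

\subsection{Intersection motives}

Let $\Ss$ be the tautological subbundle on $\Gr(r,V)$, for any $r$. Let $\EE$ be one of the subbundles $\wedge^2\Ss$ and $\Ss\wedge V$ of $E\otimes\OO$. We call the projection $f\colon\PP(\EE)\to\PP$ a {\em standard map\/}. The identity is a standard map (take $r=n$). So is the resolution $f_p$ of $\Pf_p$, given by $r=2p$ and $\EE=\wedge^2\Ss$.

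Let $\CC(\PP)\subset\DM(\PP)$ be the full subcategory of direct summands of finite sums of objects $\LL^af_*\one$, with $f$ standard. Define $\CC(\PP^\vee)$ in the same way.

\begin{lemma}\label{standard}
{\rm(i)} The functor $\rho$ is fully faithful on $\CC(\PP)$ and on $\CC(\PP^\vee)$.

\noindent{\rm(ii)} The realizations of the objects of these categories are even.

\noindent{\rm(iii)} The motive $\Rad(f_{p*}\one)$ lies in $\CC(\PP^\vee)$.
\end{lemma}

\begin{proof}
(i) Let $f\colon Z\to\PP$ and $f'\colon Z'\to\PP$ be standard maps, and let $c\colon Z\times_\PP Z'\to\Spec\ZZ$ be the structure map. Let $d$ be the relative dimension of the smooth $\ZZ$-scheme $Z'$. Adjunction, proper base change and purity give
\[ \Hom_\PP(f_*\one,\LL^af'_*\one)=\Hom_{\Spec\ZZ}(c_!\one,\LL^{a+d}), \]
compatibly with $\rho$. By (M2), it suffices to show that $c_!\one$ is pure Tate.

Stratify $\Gr(r,V)\times\Gr(r',V)$ by the dimension of $S\cap S'$. Each stratum is an affine bundle over the scheme of flags $S\cap S'\subset S\subset S+S'$. Locally on a stratum, $V$ has a basis adapted to both $S$ and $S'$. In such a basis $\EE$ and $\EE'$ are coordinate subspaces of $E$, so $\EE\cap\EE'$ is a subbundle. The part of $Z\times_\PP Z'$ above the stratum is then the projective bundle $\PP(\EE\cap\EE')$. By (M1), $c_!\one$ is an iterated extension of pure Tate motives. The extensions split by (M2).

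(ii) If $\EE=\wedge^2\Ss$, the non-empty fibres of $f$ are Grassmannians. If $\EE=\Ss\wedge V$, the fibre over $x$ parametrizes the subspaces $S^\perp\subset V^\vee$ that are isotropic for $x$. Stratify it by the dimension of $S^\perp\cap\ker x$. Each stratum is an affine bundle over the product of a Grassmannian and a symplectic Grassmannian. In both cases the fibres have free cohomology in even degrees. This proves the assertion for stalks. It follows for costalks because $Rf_*\ZZ$ is self-dual up to an even shift.

(iii) By base change, $\Rad(f_{p*}\one)$ is the direct image of $\one$ from the scheme of triples $(S,[x],[\omega])$ with $x\in\wedge^2S$ and $\langle x,\omega\rangle=0$. Apply Lemma \ref{cayley} to the evaluation map $\wedge^2\Ss\to\OO_{\PP^\vee}(1)$ on $\Gr(2p,V)\times\PP^\vee$. Its zero scheme is $\PP(\Ss^\perp\wedge V^\vee)$, which has a standard map $g$ to $\PP^\vee$. Pushing forward to $\PP^\vee$, we obtain the sum of a pure Tate motive and a twist of $g_*\one$.
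\end{proof}

By Lemma \ref{standard}(ii) and Lemma \ref{parity}, $I_p$ is a direct summand of $Rf_{p*}\ZZ$. By Lemma \ref{standard}(i), the projector lifts to $f_{p*}\one$. So there is an object $\II_p\in\CC(\PP)$ with realization $I_p$, and it is unique up to isomorphism. In the same way we obtain $\II_q^\vee\in\CC(\PP^\vee)$. These are integral versions of the motivic intersection complexes envisaged by Corti and Hanamura \cite{CH}.

\begin{definition}
Let $F$ be a field and $U\subset E_F$ a subspace. We define $\ih(X)$ and $\ih(Y)$ as the direct images in $\DM(F)$ of $\II_p|_{\PP(U)}$ and $\II_q^\vee|_{\PP(U^\perp)}$. We say that $U$ is {\em transverse\/} if $\PP(U)$ is transverse to the rank strata of $\Pf_p$, and $\PP(U^\perp)$ is transverse to those of $\Pf_q^\vee$.
\end{definition}

A general $U$ is transverse by Bertini's theorem. For special $U$, the notation $\ih$ is only a convention. It is justified by the following lemma, which applies equally to $Y$.

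\begin{lemma}\label{ih}
{\rm(i)} If $X$ is smooth and dimensionally transverse, then $\ih(X)=h(X)$.

\noindent{\rm(ii)} If $U$ is transverse, then $\ih(X)$ is a Chow motive. For $F=\C$, its cohomology is $IH^*(X,\ZZ)$.
\end{lemma}

\begin{proof}
(i) A smooth dimensionally transverse section avoids the singular locus $\Pf_{p-1}$ of $\Pf_p$. Over $\PP\setminus\Pf_{p-1}$, the map $f_p$ is the closed immersion of the stratum of rank $2p$, which is smooth and connected. By (M2), the projector defining $\II_p$ is an integer there. The realization shows that this integer is $1$.

(ii) By equivariance, the image of the differential of $f_p$ at any point contains the tangent space of the stratum through the image point. So $\widetilde X:=f_p^{-1}(\PP(U))$ is smooth and projective, and $\ih(X)$ is a direct summand of $h(\widetilde X)$. By transversality, $I_p$ restricts to the intersection complex of $X$.
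\end{proof}

\subsection{Relation on the ambient spaces}

\begin{proposition}\label{radon}
{\rm(i)} The direct image of $\II_p$ in $\DM(\Spec\ZZ)$ is $[\kappa]\GG$.

\noindent{\rm(ii)} There is an isomorphism
\[ \Rad(\II_p)\cong\LL^{\kappa-1}\II_q^\vee\oplus[\kappa-1]\GG\quad\hbox{in }\DM(\PP^\vee). \]
\end{proposition}

\begin{proof}
(i) This direct image is a summand of the motive of $\PP(\wedge^2\Ss)$. By (M2) it is pure Tate, given by the Poincar\'e polynomial $P$ of $H^*(\PP,I_p)$. Consider the Gysin sequence of $E\setminus0\to\PP$ with coefficients in $I_p$. The cokernel of the hyperplane class on $H^*(\PP,I_p)$ is the even part of $H^*(E\setminus0,J_p)$, which is the stalk of $J_p$ at $0$. The kernel in degree $2i$ is $H^{2i+1}(E\setminus0,J_p)$, which is the costalk in degree $2i+2$. Proposition \ref{stalks} gives $(1-\LL)P=\GG-\LL^\kappa\GG$, and so $P=[\kappa]\GG$.

(ii) By Lemma \ref{standard}, both sides lie in $\CC(\PP^\vee)$, and it suffices to compare their realizations. The complex $\Rad(I_p)$ is equivariant and even. By Lemma \ref{parity}, it is a sum of complexes $I_j^\vee[2a]$, where $I_\nu^\vee$ is the constant sheaf. It remains to find the multiplicities, and for this we may use rational coefficients.

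Define $\Rad^\circ$ like $\Rad$, using the complement of $\HH$ and direct image with proper support. The open set $\{{\rm Re}\langle x,\omega\rangle>0\}$ fibres over $\{([x],\omega)\mid\langle x,\omega\rangle\ne0\}$, with open half-planes as fibres. After pulling back to $E^\vee\setminus0$, we therefore have triangles
\[ \begin{split}
\Rad^\circ(I_p)[-2]&\to R\Gamma_c(E,J_p)\to\widehat{J_p}\xrightarrow{+1},\\
\Rad^\circ(I_p)&\to R\Gamma(\PP,I_p)\to\Rad(I_p)\xrightarrow{+1},
\end{split} \]
whose middle terms are constant complexes. (This is Brylinski's comparison of the two transforms \cite{Bry}.) So in each perverse degree, $\Rad(I_p)$ has the same non-constant constituents as $\widehat{J_p}[2]=J_q^\vee[2-2\kappa]$. Its non-constant part is therefore $I_q^\vee[2-2\kappa]$.

The constant part is given by the stalk at a form $\omega$ of maximal rank. There $\widehat{J_p}$ vanishes, so $\Rad^\circ(I_p)_\omega=R\Gamma_c(E,J_p)[2]$. Now $R\Gamma_c(E,J_p)$ is the stalk of $\widehat{J_p}=J_q^\vee[-2\kappa]$ at $0$, so it has polynomial $\LL^\kappa\GG$. All three terms of the second triangle have their stalk at $\omega$ in even degrees. Thus $\Rad(I_p)_\omega$ has polynomial $[\kappa]\GG-\LL^{\kappa-1}\GG=[\kappa-1]\GG$.
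\end{proof}

\subsection{Relation of motives}

\begin{theorem}\label{main}
Let $F$ be a field, let $p,q\ge1$ with $p+q=\lfloor n/2\rfloor$, and let $U\subset\wedge^2F^n$ be any subspace of codimension $k$. Assume $m=\kappa-k\ge0$.

\noindent{\rm(i)} With integral coefficients,
\[ \ih(X)\oplus[2pq+m]\ \cong\ \LL^m\ih(Y)\oplus[m]\GG\oplus[2pq+m]. \]
{\rm(ii)} With rational coefficients,
\[ \ih(X)\ \cong\ \LL^m\ih(Y)\oplus[m]\GG. \]
{\rm(iii)} If $m\ge2$, the relation {\rm(ii)} holds with integral coefficients.

For $m\le0$, the same statements hold with $X$ and $Y$ exchanged and $m$ replaced by $-m$.
\end{theorem}

\begin{proof}
Replacing $(V,p,U)$ by $(V^\vee,q,U^\perp)$ changes $(k,\kappa)$ into $(N-k,N-\kappa)$, so the last assertion follows from the others. The case $k=0$ is Proposition \ref{radon}(i). Assume $k\ge1$.

Let $B$ be the Grassmannian over $\ZZ$ of codimension $k$ subspaces of $E$, with tautological bundle $\UU$. Let $M_X,M_Y\in\DM(B)$ be the direct images of the pullbacks of $\II_p$ to $\PP(\UU)$ and of $\II_q^\vee$ to $\PP(\UU^\perp)$. By proper base change, their pullbacks to the point $U\in B(F)$ are $\ih(X)$ and $\ih(Y)$. So it suffices to prove the three relations for $M_X$ and $M_Y$ in $\DM(B)$.

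Consider the universal Cayley hypersurface
\[ Q:=\bigl\{([x],[\omega],U)\ \big|\ \omega\in U^\perp,\ \langle x,\omega\rangle=0\bigr\}\ \subset\ \PP\times\PP(\UU^\perp). \]
Let $M\in\DM(B)$ be the direct image of the pullback of $\II_p$ to $Q$. We compute $M$ in two ways.

First we project to $\PP\times B$. Lemma \ref{cayley} applies to the evaluation map $\UU^\perp\to\OO_\PP(1)$, whose zero scheme is $\PP(\UU)$. With the projection formula and Proposition \ref{radon}(i), it gives
\[ M\cong\LL^{k-1}M_X\oplus[k-1][\kappa]\GG. \]
Next we project to $\PP(\UU^\perp)$, which is a $\PP^{k-1}$-bundle over $B$. By base change, the direct image there is the pullback of $\Rad(\II_p)$. Proposition \ref{radon}(ii) gives
\[ M\cong\LL^{\kappa-1}M_Y\oplus[k][\kappa-1]\GG. \]
We have the polynomial identity $[k][\kappa-1]=[k-1][\kappa]+\LL^{k-1}[m]$. Twisting by $\LL^{1-k}$, we obtain
\begin{equation}\label{stable}
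M_X\oplus T\ \cong\ \LL^mM_Y\oplus[m]\GG\oplus T,
\end{equation}
where $T=\LL^{1-k}[k-1][\kappa]\GG$ is pure Tate.

Since $\End(\LL^j)=\ZZ$ in $\DM(B)$, we can apply Lemma \ref{cancel} to the summands of $T$, one at a time. With rational coefficients they all cancel, and this proves (ii).

With integral coefficients, Lemma \ref{cancel}(ii) reduces \eqref{stable} to the case where each $\LL^j$ occurs at most once in $T$. Put $d:=2pq-1+m$, and suppose that $T=T'\oplus\LL^j$ with $j\notin\{0,\dots,d\}$. A composite $\LL^j\to M_X\oplus T'\to\LL^j$ is an integer. It can be computed in the Betti realization at any point of $B(\C)$. At a transverse point it factors through $IH^{2j}(X,\ZZ)$, which is zero because $\dim X=d$. So $\LL^j$ cancels by Lemma \ref{cancel}(i). After these cancellations $T$ is a direct summand of $[d+1]$, and this proves (i).

Finally, $\GG$ contains each of $1,\LL^2,\dots,\LL^{2pq}$. If $m\ge2$, then $[m]\GG$ contains every $\LL^j$ with $0\le j\le d$. The rest of $T$ then cancels by Lemma \ref{cancel}(ii), and this proves (iii).
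\end{proof}

\subsection{The cases $m=0$ and $m=1$}

\begin{proposition}\label{sharp}
With integral coefficients, \eqref{star} can fail for $m=0$ and for $m=1$:

\noindent{\rm(i)} Let $(n,p,k)=(5,1,5)$. Over a suitable field, there are smooth dimensionally transverse sections with $h(X)\not\cong h(Y)$.

\noindent{\rm(ii)} Let $(n,p,k)=(13,1,12)$, $F=\C$, and let $U$ be very general. The Hodge structures $H^{10}(X,\ZZ)$ and $IH^8(Y,\ZZ)(-1)$ are not isomorphic.
\end{proposition}

In (ii), the motive $\GG=1+\LL^2+\cdots+\LL^{10}$ does not contain $\LL^5$, so the statement does contradict \eqref{star}.

\begin{proof}
(i) Here $X$ and $Y$ are curves of genus one. Shinder and Zhang \cite[Section 2.2]{SZ} show that $Y\cong\Pic^2_X$, and that $X\not\cong Y$ in general over a non-closed field of characteristic zero. An isomorphism $h(X)\cong h(Y)$ induces an isomorphism of Picard schemes, which acts by $\pm1$ on degrees. It would give $X\cong\Pic^1_X\cong\Pic_Y^{\pm1}\cong Y$.

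(ii) Let $H:=H^{10}(X,\ZZ)$, with its unimodular form $b_X$. Let $A\subset H$ be the image of $H^{10}(\Gr(2,13),\ZZ)$, and let $T:=A^\perp$. By the Lefschetz hyperplane theorem, $H$ is torsion-free and $A$ is saturated. A basis of $A$ is $c_1^5,c_1^3c_2,c_1c_2^2$, where $c_i=c_i(\Ss^\vee)$. The entries of the Gram matrix are the numbers $\int_Xc_1^{10-2a}c_2^a=\deg\Gr(2,13-a)$ for $0\le a\le4$. These are the Catalan numbers
\[ 58786,\quad16796,\quad4862,\quad1430,\quad429, \]
and they are all divisible by $13$. The Lefschetz components of $A_\QQ$ come from primitive Hodge classes of degrees $0$, $4$ and $8$. By the Hodge--Riemann relations, $b_X$ is positive definite on $A$. Writing $A^*$ for the dual lattice, we get
\begin{equation}\label{disc} H/T\cong A^*,\qquad A\subset13A^*,\qquad T^*/T\cong A^*/A\twoheadrightarrow(\ZZ/13)^3. \end{equation}

We claim that the only endomorphisms of the Hodge structure $T$ are the integers. The lattice $T$ is spanned by the vanishing cycles of a Lefschetz pencil, which form one monodromy orbit up to sign. By \cite[Section 4.4]{Del}, the monodromy group is either finite or Zariski dense in the orthogonal group of $T$. If it were finite, $T$ would be, up to sign, an irreducible root lattice of type $A$, $D$ or $E$. The discriminant group of such a lattice is generated by two elements, which contradicts \eqref{disc}. So the monodromy is Zariski dense. For very general $U$, a Hodge endomorphism commutes with a subgroup of finite index of the monodromy group. Since $\rank T\ge3$, the claim follows. In particular $T$ contains no non-zero Hodge class, and $A$ is the group of Hodge classes of $H$.

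Suppose that $H\cong IH^8(Y,\ZZ)(-1)$. The integral intersection complex of $Y$ is self-dual, by Proposition \ref{stalks} and transversality. So the intersection form of $Y$ gives a second unimodular form $b_Y$ on $H$. Write $b_Y(x,y)=b_X(\theta x,y)$. Then $\theta$ is an automorphism of the Hodge structure $H$. It preserves $A$ and $T$, and $\theta|_T=\pm1$.

Hard Lefschetz and the Hodge--Riemann relations hold for $IH^*(Y,\QQ)$ \cite[Section 2.2]{dCM}. By Theorem \ref{main}(ii), the groups $IH^{2i}(Y,\QQ)$ with $i\neq4$ consist of Hodge classes, and they have dimensions $1,1,2,2$ for $i=0,1,2,3$. This has two consequences. First, on $Y$ the Lefschetz components of $A_\QQ$ again come from degrees $0$, $4$ and $8$. So $b_Y$ is positive definite on $A$, and $\det(\theta|_A)=1$. Second, $T$ is primitive on both $X$ and $Y$. A non-zero class $x\in T_\C$ of type $(a,8-a)$ on $Y$ has type $(a+1,9-a)$ on $X$. So $b_Y(x,\bar x)$ has sign $(-1)^a$, while $b_X(x,\bar x)$ has sign $(-1)^{a+1}$. Hence $\theta|_T=-1$.

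It follows that $\theta+1$ kills $T$ and takes values in $A_\QQ\cap H=A$. It thus factors through a map $A^*\to A$. By \eqref{disc}, $\theta$ acts as $-1$ on $A/13A$. Since $A$ has rank $3$, we get $1=\det(\theta|_A)\equiv-1$ modulo $13$. This is a contradiction.
\end{proof}

\section{Applications}

\subsection{Smooth linear sections}

For $Z$ smooth and projective, let $t(Z)$ be a complement to a maximal pure Tate summand of the rational Chow motive of $Z$. Over $\C$, let $D^{2j}(Z)$ be the group of integral Hodge classes of degree $2j$ modulo algebraic classes. The following corollary contains the main theorem of \cite{Lat}. For $p=1$ and general $U$, it applies to all $k\le10$ when $n$ is odd, and to all $k\le6$ when $n$ is even.

\begin{corollary}\label{smooth}
Assume that $X$ and $Y$ are smooth and dimensionally transverse. Then Theorem \ref{main} holds for the Chow motives $h(X)$ and $h(Y)$, and one can choose $t(X)\cong\LL^mt(Y)$. For $F=\C$ and all $j$, there are isomorphisms with integral coefficients
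\[ CH^{j+m}_{hom}(X)\cong CH^j_{hom}(Y),\quad\Grif^{j+m}(X)\cong\Grif^j(Y),\quad D^{2j+2m}(X)\cong D^{2j}(Y). \]
\end{corollary}

\begin{proof}
The first assertions follow from Lemma \ref{ih}(i) and Theorem \ref{main}(ii). The three groups are additive functors of the integral Chow motive, and they vanish on pure Tate motives. So Theorem \ref{main}(i) gives the isomorphisms.
\end{proof}

\subsection{Calabi--Yau threefolds and fivefolds}

\begin{corollary}\label{CY}
Let $F$ be algebraically closed, $p=1$ and $n=k\in\{7,9\}$. If $X$ and $Y$ are smooth and dimensionally transverse, then $h(X)\cong h(Y)$ as integral Chow motives.
\end{corollary}

\begin{proof}
Let $d=n-4=\dim X$. Theorem \ref{main}(i) gives $h(X)\oplus[d+1]\cong h(Y)\oplus[d+1]$. The motive $\LL^j$ is a summand of $h(X)$ as soon as a cycle of codimension $j$ and a cycle of dimension $j$ have intersection number $1$. A point of $X$ gives this for $j=0$ and $j=d$. A line in $X$ gives it for $j=1$ and $j=d-1$.

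To find a line, consider the contraction map $U^\perp\otimes\OO\to\Omega^1(2)$ on $\PP(V)$. If it has rank $\le n-3$ at $[v]$, then $X$ contains a pencil of planes through $v$. By the Porteous formula, the degeneracy class is $(s_3^2-s_2s_4)\xi^6$, where $\xi$ is the hyperplane class and $\sum s_i\xi^i=(1+2\xi)(1+\xi)^{-n}$. This is $196\,\xi^6$ for $n=7$ and $1170\,\xi^6$ for $n=9$. The class is non-zero, so $X$ contains a line.

By Lemma \ref{cancel}(ii) we can now cancel $1,\LL,\LL^{d-1},\LL^d$, which settles the case $n=7$. For $n=9$ it remains to cancel $\LL^2$ and $\LL^3$. In both cases, the pairing of Lemma \ref{cancel} is the intersection pairing $CH^2(X)\times CH^3(X)\to\ZZ$. On the classes $c_1^2,c_2$ and $c_1^3,c_1c_2$ it has the matrix
\[ \begin{pmatrix}429&132\\132&42\end{pmatrix}. \]
This matrix has rank $2$, and its entries have greatest common divisor $3$. Cycles modulo numerical equivalence form free groups of finite rank, so Lemma \ref{cancel}(iii) applies.
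\end{proof}

\subsection{Singular double mirrors}

For $n$ odd, $k=np$ and $U$ general, $X$ and $Y$ are Calabi--Yau varieties of dimension $2pq-1$, usually singular. Borisov and Libgober \cite{BL} proved that they have the same stringy Hodge numbers.

\begin{corollary}\label{mirror}
Let $F=\C$, let $n$ be odd and $k=np$, and assume that $U$ is transverse. Then $\ih(X)\cong\ih(Y)$ as rational Chow motives, and there is an isomorphism of integral Hodge structures
\[ IH^{2pq-1}(X,\ZZ)\cong IH^{2pq-1}(Y,\ZZ). \]
\end{corollary}

\begin{proof}
Apply Theorem \ref{main}(i) and (ii) with $m=0$, together with Lemma \ref{ih}(ii). Pure Tate motives have no odd cohomology.
\end{proof}

\begin{remark}
For arbitrary $n$ and $k$, taking Hodge polynomials in Theorem \ref{main} gives an identity for intersection cohomology. It has the same form as the identity proved in \cite{Han} for stringy $E$-functions (which are modified there when $n$ is even).

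The example in Proposition \ref{sharp}(i) needs a non-closed field. We do not know whether the integral motives of the singular pairs in Corollary \ref{mirror} are always isomorphic over $\C$.
\end{remark}

\subsection{Fano varieties violating the integral Hodge conjecture}

\begin{corollary}\label{IHC}
Let $X$ be the intersection of the complex Grassmannian $\Gr(2,1500)$ with five very general hyperplanes. Then $X$ is a Fano variety of dimension $2991$, with Picard number $1$ and torsion-free cohomology, and $D^{2992}(X)\ne0$.
\end{corollary}

\begin{proof}
The first properties follow from adjunction and the Lefschetz hyperplane theorem. We have $m=1494$, and $Y\subset\PP^4$ is a very general Pfaffian threefold of degree $750$. The group $H^4(Y,\ZZ)$ is generated by a Hodge class of degree $1$. By Corollary \ref{smooth}, it suffices to show that every curve in $Y$ has degree divisible by $5$. We use Koll\'ar's degeneration argument \cite{Kol}, \cite[Section 2]{SV}, and check that it can be carried out among Pfaffians.

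Embed $Z=(\PP^1)^3$ by $\OO(5,5,5)$, and let $\phi\colon Z\to Y_0\subset\PP^4$ be a general projection. Then $\phi$ is finite and birational onto a hypersurface $Y_0$ of degree $6\cdot5^3=750$. Outside finitely many points of $Y_0$, the fibres of $\phi$ have at most three points (loc.\ cit.). So every irreducible curve in $Y_0$ is covered with degree $\le3$ by a curve in $Z$, and its degree is therefore divisible by $5$.

The sheaf $\mathcal F:=\phi_*\OO(4,9,14)$ has rank one on $Y_0$. By the K\"unneth formula, $H^*(\mathcal F(-i))=0$ for $i=1,2,3$. So $\mathcal F$ is an Ulrich sheaf, and by \cite[Proposition 2.1]{EiS} it has a linear resolution
\[ 0\to\OO_{\PP^4}(-1)^{750}\xrightarrow{\ \mu\ }\OO_{\PP^4}^{750}\to\mathcal F\to0. \]
Hence $Y_0$ is defined by $\det\mu$, which is, up to sign, the Pfaffian of $\left(\begin{smallmatrix}0&\mu\\-\mu^t&0\end{smallmatrix}\right)$. The skew matrices of size $1500$ with linear entries form an irreducible family. So every curve in the very general $Y$ specializes to a $1$-cycle of the same degree in $Y_0$, and this degree is divisible by $5$.
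\end{proof}

\end{document}
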